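\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Essential Spectra of Weighted Composition Operators]{Essential Spectra of Elliptic Weighted Composition Operators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be an elliptic automorphism of infinite order and let $\psi$ be a bounded analytic function on the unit disk. Dong, Gao and Zhou determined the spectrum and essential spectrum of the weighted composition operator $C_{\psi,\varphi}$ on weighted Bergman spaces for three classes of weights. We give one short proof for all three classes. It uses neither ergodic theory nor approximate eigenfunctions. The proof applies to every bounded analytic weight, so it also settles the case that they left open.
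\end{abstract}

\maketitle

\section{Introduction}

Write $D$ for the open unit disk and $H^\infty$ for the algebra of bounded analytic functions on it. For $1\leqslant p<\infty$ and $\alpha>-1$, an analytic function $f$ on $D$ belongs to the \textit{weighted Bergman space} $A^p_\alpha$ if
$$\|f\|^p=\int_D|f|^p\,dA_\alpha<\infty,\qquad dA_\alpha(z)=\frac{1+\alpha}{\pi}(1-|z|^2)^\alpha\,dA(z).$$
A weight $\psi\in H^\infty$ and an automorphism $\varphi$ of $D$ induce a bounded \textit{weighted composition operator} on this space,
$$C_{\psi,\varphi}f=\psi\cdot(f\circ\varphi).$$
We consider automorphisms that are \textit{elliptic of order $\infty$}: they have a fixed point in $D$, and no positive iterate is the identity.

The spectra of such operators were found by Kamowitz \cite{Kam} on the disk algebra. Results on Hardy and Bergman spaces, mainly for weights continuous on $\overline D$, followed in \cite{HLNS,GZ}. For general $\psi\in H^\infty$, Kitover and Orhon \cite[Proposition 7.12]{KO} showed that the spectrum of a weighted irrational rotation on a Bergman space is a circle, an annulus or a disk. Their argument excludes nontrivial spectral projections, and Arendt, Bernard, C\'elari\`es and Chalendar \cite{ABCC} also study the spectrum by spectral decomposition. The description of the essential spectrum was left as Problem 7.13 of \cite{KO}.

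Dong, Gao and Zhou \cite{DGZ} obtained that description in three cases: $\psi$ is invertible in $H^\infty$; $\psi$ vanishes somewhere on the Shilov boundary of $H^\infty$; or $\psi$ has zeros in $D$ and no others in the maximal ideal space. They apply Birkhoff's ergodic theorem on the Shilov boundary, construct outer functions that peak near the points it selects, and build approximate eigenfunctions from high powers. This is carried out separately for large and for small $|\lambda|$. The remaining weights are the subject of their Problem 6.5.

Our proof makes no such constructions. If the unit circle misses the essential spectrum of $T=C_{\psi,\varphi}$, then $T^n(I-T^{2n})^{-1}$ tends to $0$ in the Calkin algebra. Evaluation at points near $\partial D$ turns this into a scalar inequality, which shows that the modulus of the weight of $T^n$ omits the interval $[1/2,2)$ on an annulus. An annulus is connected, so this weight is either uniformly small or uniformly large there. This argument, Lemma \ref{key}, replaces the ergodic theorem and the constructions of \cite{DGZ}.

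The idea behind the scalar inequality is a familiar one. It is a version, modulo compact operators, of the uniform expansivity of hyperbolic operators due to Eisenberg and Hedlund \cite{EH,Hed}. Related principles are the link between Fredholm operators and exponential dichotomies \cite{Pal}, and Kitover's results on the connectedness of spectra of weighted composition operators on spaces of continuous functions, recalled in \cite[Section 2]{KO}. None of these results is used below. The two easy steps, Lemmas \ref{inside} and \ref{rot}, follow \cite{DGZ} and \cite{KO} respectively, and we prove them in full.

Section 4 locates the spectrum between two radii, and Section 5 proves that the essential spectrum fills the region between them. Our main result is Theorem \ref{main}. In Section 6 we read off Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}. They contain the three main results of \cite{DGZ}, and Corollary \ref{cor2} also answers Problem 6.5 of that paper affirmatively.

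\section{Preliminaries}

We need only textbook facts about $A^p_\alpha$; see \cite{CM,HKZ}. Polynomials are dense and point evaluations are bounded. Composition with an automorphism is an invertible operator, and composition with a rotation is an isometry. If $B$ is a Blaschke product with $N<\infty$ zeros, then $BA^p_\alpha$ consists of the functions vanishing at these zeros, with multiplicity, so it is closed and has codimension $N$. Finally, let $\Omega=\{R<|z|<1\}$, where $0<R<1$, and put $\|f\|_\Omega^p=\int_\Omega|f|^p\,dA_\alpha$. The integral means of $|f|^p$ increase with the radius, and hence
\begin{equation}\label{equiv}
A_\alpha(\Omega)\,\|f\|^p\leqslant\|f\|_\Omega^p\leqslant\|f\|^p.
\end{equation}

Let $T$ be a bounded operator on an infinite-dimensional Banach space. Its \textit{essential spectrum} $\sigma_e(T)$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm. We use the following standard facts; see \cite{Mul}, and \cite[Theorem IV.5.17]{Kato} for the last one.
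\begin{itemize}
\item[(F1)] $\sigma_e(T)$ is the spectrum of the class $[T]$ in the Calkin algebra, the Banach algebra of bounded operators modulo compact ones. In particular it is compact and non-empty.
\item[(F2)] If analytic functions $g_n$ tend to $0$ uniformly on a neighbourhood of the spectrum of an element $x$ of a unital Banach algebra, then $\|g_n(x)\|\to0$.
\item[(F3)] If $T-\lambda$ is bounded from below for all $\lambda$ in a disk, then the codimension of its range is constant on that disk.
\end{itemize}

The norm of evaluation at $z\in D$ is
$$\kappa(z)=\sup\{|f(z)| : f\in A^p_\alpha,\ \|f\|\leqslant1\}.$$
It depends only on $|z|$, because rotations are isometries. The following lemma is well known.

\begin{lemma}\label{compact}
Suppose $K$ is a compact operator on $A^p_\alpha$. Then
$$\sup_{\|f\|\leqslant1}|Kf(z)|=o(\kappa(z))\qquad\text{as }|z|\to1.$$
\end{lemma}

\begin{proof}
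Given $\epsilon>0$, cover the image of the unit ball by finitely many $\epsilon$-balls centred at polynomials $P_j$. The supremum is then at most $\epsilon\kappa(z)+\max_j\|P_j\|_\infty$. Moreover $\kappa(z)\to\infty$ as $|z|\to1$, since $\kappa(z)\geqslant|z|^k/\|z^k\|$ for every $k$, and $\|z^k\|\to0$ as $k\to\infty$.
\end{proof}

\section{Notations}

We mostly keep the notation of \cite{DGZ}. The spectrum of an operator $T$ on $A^p_\alpha$ is $\sigma(T)$, and $(H^\infty)^{-1}$ is the group of invertible elements of $H^\infty$.

The $j$-th iterate of $\varphi$ is $\varphi_j$, with $\varphi_0$ the identity. For $n\geqslant1$ put
$$\psi_{(n)}=\prod_{j=0}^{n-1}\psi\circ\varphi_j,\qquad\text{so that}\qquad C_{\psi,\varphi}^nf=\psi_{(n)}\cdot(f\circ\varphi_n).$$
Our two radii are
$$\rho_{\psi,\varphi}=\lim_{n\to\infty}\|\psi_{(n)}\|_\infty^{1/n}=\inf_{n\geqslant1}\|\psi_{(n)}\|_\infty^{1/n},\qquad
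s_{\psi,\varphi}=\sup_{n\geqslant1}\,\liminf_{|z|\to1}|\psi_{(n)}(z)|^{1/n}.$$
The limit exists and equals the infimum because the sequence $\|\psi_{(n)}\|_\infty$ is submultiplicative.

The maximal ideal space of $H^\infty$ is $\mathfrak M_\infty$. It is compact and contains $D$ as the set of point evaluations. A \textit{zero} of $\psi$ in $\mathfrak M_\infty$ is a character $m$ with $m(\psi)=0$. The Shilov boundary $\mathfrak M_{L^\infty}$ consists of the restrictions of the characters of $L^\infty(\partial D)$. These satisfy $|m(z)|=1$, so $\mathfrak M_{L^\infty}\subset\mathfrak M_\infty\setminus D$. We need $\mathfrak M_\infty$ only in order to express our results in the language of \cite{DGZ}.

\section{Spectral Radii}

We begin with the usual reduction to rotations. Let $\varphi$ be elliptic of order $\infty$ with fixed point $a$, and let $\gamma(z)=(a-z)/(1-\overline az)$. Then $\tau=\gamma\circ\varphi\circ\gamma$ is an \textit{irrational rotation}, that is, $\tau(z)=\eta z$ where $|\eta|=1$ and $\eta$ is not a root of unity. Composition with $\gamma$ gives a similarity between $C_{\psi,\varphi}$ and $C_{\psi\circ\gamma,\tau}$. The $n$-th power of the latter has weight $\psi_{(n)}\circ\gamma$, so both radii are unchanged, as is the number of zeros of the weight in $D$.

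For a rotation $\varphi$ we have $\|C_{\psi,\varphi}^n\|\leqslant\|\psi_{(n)}\|_\infty$, and therefore
\begin{equation}\label{outer}
\sigma(C_{\psi,\varphi})\subset\{\lambda\in\mathbb C : |\lambda|\leqslant\rho_{\psi,\varphi}\}.
\end{equation}
The next lemma computes the inner radius.

\begin{lemma}\label{radius}
Suppose $\psi\in H^\infty$ and $\varphi$ is an automorphism of $D$. If $\psi$ has a zero in $\mathfrak M_\infty\setminus D$, then $s_{\psi,\varphi}=0$. Otherwise $\psi=Bv$, where $B$ is a finite Blaschke product and $v\in(H^\infty)^{-1}$, and
$$s_{\psi,\varphi}=\rho_{1/v,\varphi}^{-1}>0.$$
\end{lemma}

\begin{proof}
First let $\liminf_{|z|\to1}|\psi(z)|=0$. Then $s_{\psi,\varphi}=0$, since $\psi$ divides every $\psi_{(n)}$ in $H^\infty$. Take $z_k\in D$ with $|z_k|\to1$ and $\psi(z_k)\to0$. A cluster point $m$ of this sequence in $\mathfrak M_\infty$ satisfies $m(\psi)=0$ and $|m(z)|=1$, so it is a zero outside $D$.

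Now let $\liminf_{|z|\to1}|\psi(z)|>0$. Then $\psi$ has finitely many zeros in $D$, and dividing them out gives $\psi=Bv$ as stated. If $m(\psi)=0$, then $m(B)=0$, so $m(z-b)=0$ for some zero $b\in D$ of $B$. Since $f-f(b)\in(z-b)H^\infty$ for all $f\in H^\infty$, the character $m$ is evaluation at $b$. Thus $\psi$ has no zero outside $D$. Finally, $|B_{(n)}(z)|\to1$ as $|z|\to1$, so the maximum principle gives
$$\liminf_{|z|\to1}|\psi_{(n)}(z)|=\|1/v_{(n)}\|_\infty^{-1}.$$
Take $n$-th roots and then the supremum over $n$.
\end{proof}

An invertible element of $H^\infty$ is outer, so the function $v$ above is the outer part of $\psi$. Inside the inner radius we argue as in \cite[Theorem 6.4]{DGZ}, with the estimates absorbed into the norm $\|\cdot\|_\Omega$.

\begin{lemma}\label{inside}
Suppose $\psi\in H^\infty$, $\varphi$ is a rotation, and $|\lambda|<s_{\psi,\varphi}$. Then $C_{\psi,\varphi}-\lambda$ is bounded from below, and the codimension of its range is the finite number $N$ of zeros of $\psi$ in $D$, counted with multiplicity.
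\end{lemma}

\begin{proof}
Write $T=C_{\psi,\varphi}$. There are $n\geqslant1$, $c>|\lambda|^n$ and an annulus $\Omega=\{R<|z|<1\}$ on which $|\psi_{(n)}|\geqslant c$. Hence
$$\|(T^n-\lambda^n)f\|_\Omega\geqslant(c-|\lambda|^n)\|f\|_\Omega.$$
By \eqref{equiv}, $T^n-\lambda^n$ is bounded from below, and so is its factor $T-\lambda$. This holds throughout the disk $|\lambda|<s_{\psi,\varphi}$, so by (F3) we may compute the codimension at $\lambda=0$. There the range is $BA^p_\alpha$, with $B$ as in Lemma \ref{radius}.
\end{proof}

\section{Essential Spectra}

The rotation invariance of the essential spectrum goes back to \cite[Proposition 7.11]{KO}.

\begin{lemma}\label{rot}
Suppose $\psi\in H^\infty$ and $\varphi(z)=\eta z$ is an irrational rotation. Then $\sigma_e(C_{\psi,\varphi})$ is invariant under all rotations about $0$.
\end{lemma}

\begin{proof}
The operator $M_z$ of multiplication by $z$ is Fredholm, and
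$$(C_{\psi,\varphi}-\eta\lambda)M_z=\eta M_z(C_{\psi,\varphi}-\lambda).$$
So the closed set $\sigma_e(C_{\psi,\varphi})$ is invariant under multiplication by $\eta$, whose powers are dense in the unit circle.
\end{proof}

We come to the key step.

\begin{lemma}\label{key}
Suppose $\psi\in H^\infty$ and $\varphi(z)=\eta z$ is a rotation. If $\sigma_e(C_{\psi,\varphi})$ does not meet the unit circle, then $\rho_{\psi,\varphi}<1$ or $s_{\psi,\varphi}>1$.
\end{lemma}

\begin{proof}
Write $T=C_{\psi,\varphi}$. The functions $g_n(\lambda)=\lambda^n/(1-\lambda^{2n})$ tend to $0$ uniformly on compact sets disjoint from the unit circle, hence on a neighbourhood of $\sigma_e(T)$. By (F1) and (F2) we can fix $n\geqslant1$ with $\|g_n([T])\|<1/5$. Represent $g_n([T])$ by an operator $S$ with $\|S\|<1/5$. Then
$$T^n=S-T^{2n}S+K,\qquad K\text{ compact}.$$

Put $u=|\psi_{(n)}|$ and $\omega=\eta^n$, so that $|\psi_{(2n)}(z)|=u(z)u(\omega z)$. Applying the last identity to $f\in A^p_\alpha$ and evaluating at $z$ gives
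$$u(z)|f(\omega z)|\leqslant|Sf(z)|+u(z)u(\omega z)|Sf(\omega^2z)|+|Kf(z)|.$$
Take the supremum over $\|f\|\leqslant1$ and divide by $\kappa(z)=\kappa(\omega z)=\kappa(\omega^2z)$. By Lemma \ref{compact},
$$u(z)\leqslant\tfrac15\big(1+u(z)u(\omega z)\big)+o(1)\qquad\text{as }|z|\to1.$$
Thus there is an annulus $\Omega=\{R<|z|<1\}$ on which
\begin{equation}\label{scalar}
4u(z)\leqslant1+u(z)u(\omega z).
\end{equation}

Let $z\in\Omega$ and $u(z)\geqslant1/2$. Then \eqref{scalar} gives $u(\omega z)\geqslant4-1/u(z)\geqslant2$, and by induction $u(\omega^kz)\geqslant2$ for all $k\geqslant1$. A subsequence of $(\omega^k)$ tends to $1$, so $u(z)\geqslant2$ by continuity. Therefore $u$ takes no value in $[1/2,2)$ on $\Omega$.

Since $\Omega$ is connected, either $u<1/2$ on all of $\Omega$ or $u\geqslant2$ on all of $\Omega$. In the first case $\rho_{\psi,\varphi}\leqslant2^{-1/n}$ by the maximum principle. In the second case $s_{\psi,\varphi}\geqslant2^{1/n}$.
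\end{proof}

\begin{theorem}\label{main}
Suppose $\psi\in H^\infty$ and $\varphi$ is an elliptic automorphism of order $\infty$. Then on $A^p_\alpha$, for all $1\leqslant p<\infty$ and $\alpha>-1$,
$$\sigma_e(C_{\psi,\varphi})=\{\lambda\in\mathbb C : s_{\psi,\varphi}\leqslant|\lambda|\leqslant\rho_{\psi,\varphi}\}.$$
If $\psi$ has no zero in $D$, then $\sigma(C_{\psi,\varphi})$ is the same set. Otherwise
$$\sigma(C_{\psi,\varphi})=\{\lambda\in\mathbb C : |\lambda|\leqslant\rho_{\psi,\varphi}\}.$$
\end{theorem}

\begin{proof}
We may assume that $\varphi$ is an irrational rotation. Write $T$, $s$ and $\rho$ for the operator and its two radii. By \eqref{outer} and Lemma \ref{inside}, $\sigma_e(T)$ is contained in $\{s\leqslant|\lambda|\leqslant\rho\}$.

Conversely, let $\lambda\ne0$ lie outside $\sigma_e(T)$. By Lemma \ref{rot}, the essential spectrum of $T/\lambda=C_{\psi/\lambda,\varphi}$ misses the unit circle. The radii of this operator are $s/|\lambda|$ and $\rho/|\lambda|$, so Lemma \ref{key} gives $|\lambda|>\rho$ or $|\lambda|<s$. Thus $\sigma_e(T)$ contains every non-zero point of $\{s\leqslant|\lambda|\leqslant\rho\}$. If $s=0$ it also contains $0$, being closed and non-empty.

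For the spectrum, only the points with $|\lambda|<s$ remain to be decided. By Lemma \ref{inside}, such a point lies in $\sigma(T)$ exactly when $\psi$ has a zero in $D$.
\end{proof}

\section{Spectra of Invertible and Non-invertible Operators}

It remains to insert the value of $s_{\psi,\varphi}$ from Lemma \ref{radius} into Theorem \ref{main}. Throughout this section $\varphi$ is an elliptic automorphism of order $\infty$, and the spectra are taken on $A^p_\alpha$. The invertible case is \cite[Corollary 5.4]{DGZ}.

\begin{corollary}\label{cor1}
Suppose $\psi\in(H^\infty)^{-1}$. Then
$$\sigma(C_{\psi,\varphi})=\sigma_e(C_{\psi,\varphi})=\{\lambda\in\mathbb C : \rho_{1/\psi,\varphi}^{-1}\leqslant|\lambda|\leqslant\rho_{\psi,\varphi}\}.$$
\end{corollary}

\begin{proof}
Here $\psi$ has no zeros, and $s_{\psi,\varphi}=\rho_{1/\psi,\varphi}^{-1}$.
\end{proof}

A non-invertible weight has a zero in $\mathfrak M_\infty$, and all that matters is whether it has one outside $D$. The next statement contains \cite[Corollary 6.3]{DGZ}, where a zero in $\mathfrak M_{L^\infty}$ is assumed, and it answers \cite[Problem 6.5]{DGZ}.

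\begin{corollary}\label{cor2}
Suppose $\psi\in H^\infty$ has a zero in $\mathfrak M_\infty\setminus D$. Then
$$\sigma(C_{\psi,\varphi})=\sigma_e(C_{\psi,\varphi})=\{\lambda\in\mathbb C : |\lambda|\leqslant\rho_{\psi,\varphi}\}.$$
\end{corollary}

\begin{proof}
Here $s_{\psi,\varphi}=0$.
\end{proof}

The last case is \cite[Theorem 6.4]{DGZ}.

\begin{corollary}\label{cor3}
Suppose $\psi\in H^\infty$ has a zero in $D$ and none in $\mathfrak M_\infty\setminus D$, and let $v$ be its outer part. Then
$$\sigma_e(C_{\psi,\varphi})=\{\lambda\in\mathbb C : \rho_{1/v,\varphi}^{-1}\leqslant|\lambda|\leqslant\rho_{\psi,\varphi}\}$$
and
$$\sigma(C_{\psi,\varphi})=\{\lambda\in\mathbb C : |\lambda|\leqslant\rho_{\psi,\varphi}\}.$$
\end{corollary}

\begin{proof}
Here $s_{\psi,\varphi}=\rho_{1/v,\varphi}^{-1}$, and $\psi$ has a zero in $D$.
\end{proof}

\begin{example}
Let $\psi(z)=\exp\frac{z+1}{z-1}$. This inner function is not invertible, yet it vanishes neither in $D$ nor on $\mathfrak M_{L^\infty}$, so it belongs to none of the three classes of \cite{DGZ}. Every $\psi_{(n)}$ is inner, so $\rho_{\psi,\varphi}=1$. Since $\psi(r)\to0$ as $r\to1^-$, we have $s_{\psi,\varphi}=0$. Hence $\sigma_e(C_{\psi,\varphi})$ is the closed unit disk.
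\end{example}

\begin{remark}
Theorem \ref{main} and its corollaries also hold on the Hardy spaces $H^p$, $1\leqslant p<\infty$. Only two changes are needed. In Lemma \ref{compact}, $\kappa(z)=(1-|z|^2)^{-1/p}$ tends to infinity. In Lemma \ref{inside}, the $H^p$ norm itself takes the place of $\|\cdot\|_\Omega$.
\end{remark}

\end{document}
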